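\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{exemple}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Ow}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\NS}{\mathrm{NS}}
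\newcommand{\bNS}{\mathbf{NS}}
\newcommand{\tors}{\mathrm{tors}}

\title{Torsion in N\'eron--Severi groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the torsion subgroup of the N\'eron--Severi group of a smooth projective variety of degree $d$ and sectional genus $g$ has order at most $(6d)^{9g}$, over any algebraically closed field. As a function of $g$, the resulting estimate is optimal up to a logarithmic factor in the exponent. We also bound the order of the torsion group scheme by a single exponential in each dimension. As an application, the torsion of the abelianized fundamental group grows at most exponentially in finite \'etale covers, in positive characteristic as well as in characteristic zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

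\subsection{} Let $k$ be an algebraically closed field of characteristic $p \geq 0$ and let $X$ be a smooth projective variety over $k$. The numerically trivial line bundles on $X$ are parametrized by a proper group scheme $\bPic^{\tau}_X$, whose reduced neutral component $B_X$ is an abelian variety. The quotient
$$
\bNS^{\tau}_X = \bPic^{\tau}_X / B_X
$$
is a finite group scheme, and its group of $k$-points is the torsion subgroup $\NS(X)_{\tors}$ of the N\'eron--Severi group. When $p>0$, it also records the non-reducedness of the Picard scheme. We consider the problem of determining how large $\NS(X)_{\tors}$ and $\bNS^{\tau}_X$ can be, in terms of the numerical invariants of a projective embedding.

The finiteness of $\NS(X)_{\tors}$ is classical, and an algorithm computing this group was given by Poonen, Testa and van Luijk in \cite{PTL}. The first explicit bounds are due to Kweon. If $X \subset \PP^r$ is cut out by equations of degree at most $\delta$, he obtained in \cite{Kw21} an estimate of the shape $2^{\delta^{O(r^2)}}$ for the order of $\NS(X)_{\tors}$, and in \cite{Kw22} a tower of exponentials for the order of $\bNS^{\tau}_X$. Over the complex numbers, Gu \cite{Gu} recently used Lefschetz fibrations to give an explicit bound without the double exponential dependence on $r$.

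In this paper we determine the order of magnitude of the largest possible value of $\log |\NS(X)_{\tors}|$ up to a logarithmic factor, with an upper bound which does not depend on the characteristic. The relevant invariant is the \emph{sectional genus}, namely the genus of a smooth linear section of dimension one.

\begin{teo}\label{teoA} Let $X \subset \PP^r$ be a smooth projective variety of dimension at least $2$ over an algebraically closed field, with degree $d$ and sectional genus $g$. Then
$$
|\NS(X)_{\tors}| \leq (6d)^{9g}.
$$
Consequently, this order is at most $(6d)^{9d^2/2}$, and it is at most $(12g)^{9g}$ if $g \geq 1$.
\end{teo}

The proof occupies Sections \ref{thick} and \ref{prfA}. For $p \neq 2$ there are surfaces of arbitrarily large sectional genus $g$ with
$$
|\NS(X)_{\tors}| \geq 2^{(2g-29)/9},
$$
cf. \ref{ex2}, so that only the logarithmic factor in the estimate $\log |\NS(X)_{\tors}| = O(g \log g)$ could be improved. Theorem \ref{teoA} includes the $p$-primary torsion.

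As in Kweon's work, the torsion classes are counted as irreducible components of an algebraic set, by means of B\'ezout's theorem. The exponent in such a count is the dimension of the ambient space, and our main task is to make this dimension small. We restrict line bundles to an infinitesimal neighbourhood $Y$ of a curve section, where the condition of extending to a surface section is locally determinantal. The Picard scheme of $Y$ is large, but we show that the count can be carried out inside a commutative algebraic group of dimension at most $2g$.

\subsection{\label{intro2}} Our second estimate concerns the whole group scheme. It applies to any finite unramified morphism $f : X \rightarrow \PP^r$. If $n = \dim X$ and $H = c_1(f^* \Ow(1))$, the degree and the sectional genus are then defined by
$$
d = H^n, \qquad 2g-2 = (K_X + (n-1)H) \cdot H^{n-1}.
$$

\begin{teo}\label{teoB} Let $X$ be a smooth projective variety of dimension $n \geq 2$, endowed with a finite unramified morphism to $\PP^r$, with degree $d$ and sectional genus $g$. For any positive integer $t \geq (2g-2)/d + n-1$, we have
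$$
\log_2 |\bNS^{\tau}_X| \leq c_n \, d \, t^n, \qquad \text{where } c_n = 135 \cdot 2^{(n-2)(n+1)/2}.
$$
For a closed immersion, one can take $t = d+n$.
\end{teo}

In each dimension, this replaces the tower of exponentials of \cite{Kw22} by the exponential of a polynomial in the degree. Passing to a connected finite \'etale cover multiplies $d$ and $2g-2$ by the degree of the cover, so that the same $t$ can be used for all covers. Moreover, the torsion subgroup of $\pi_1(X)^{\mathrm{ab}}$ is the group of $k$-points of the Cartier dual of $\bNS^{\tau}_X$, cf. (\cite{KL}, Lemma 5). We therefore obtain:

\begin{teo}\label{teoC} Let $X$ be a smooth projective variety over an algebraically closed field. There exists a constant $c$ such that for any connected finite \'etale cover $X' \rightarrow X$, we have
$$
|\pi_1(X')^{\mathrm{ab}}_{\tors}| \leq |\bNS^{\tau}_{X'}| \leq c^{[X':X]}.
$$
\end{teo}

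Over $\mathbb{C}$ this is well known: one lifts a triangulation of $X$ and applies Hadamard's inequality, as in the lemma of Gabber used by Soul\'e in \cite{So}. That argument is unavailable when $p>0$. The group $\pi_1(X)$ is then finitely presented as a profinite group \cite{ESS22}, but it need not be the profinite completion of a finitely generated group \cite{ESS23}. To our knowledge, Theorem \ref{teoC} is new in positive characteristic, even for the torsion of order prime to $p$. Exponential growth does occur, cf. \ref{ex1}.

\subsection{} The text is arranged as follows. Section \ref{prelim} contains an effective vanishing theorem, its consequences for the restriction of line bundles to ample divisors, and two forms of B\'ezout's inequality.

In Section \ref{thick}, we study line bundles on a thickened hyperplane section of a surface, and we reduce Theorem \ref{teoA} to the construction of a suitable family of such line bundles, cf. \ref{count}.

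This family is constructed in Section \ref{prfA}. In small characteristic it is obtained from the Frobenius morphism, cf. \ref{small}. In characteristic zero and in large characteristic it is parametrized by a vector extension of a Jacobian, cf. \ref{large}.

Section \ref{prfB} gives the proof of Theorem \ref{teoB}, which only relies on Section \ref{prelim}. The lower bounds are in Section \ref{examples}.

\subsection{Conventions and notation} Varieties are integral. We write $|G|$ for the order of a finite group or of a finite group scheme $G$. The quantities in our statements do not change under an extension of algebraically closed fields, and we assume from now on that $k$ is uncountable.

We refer to \cite{Kl} for the Picard scheme $\bPic_X$. We use that, for $X$ smooth and projective, the subgroup scheme $\bPic^{\tau}_X$ is open in $\bPic_X$ and proper over $k$, that $\NS(X)$ is countable, and that $2 \dim B_X$ is the first $\ell$-adic Betti number of $X$. A numerically trivial line bundle on a projective variety is trivial as soon as it has a nonzero section.

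\section{Preliminaries \label{prelim}}

In this section, $X$ is a smooth projective variety of dimension $n \geq 2$ and $f : X \rightarrow \PP^r$ is a finite unramified morphism. We write $\Ow_X(1) = f^* \Ow(1)$, and we define $H,d,g$ as in \ref{intro2}.

\subsection{\label{setup}} For $j \geq 1$, the inverse image by $f$ of a general hypersurface of degree $j$ is smooth and connected, cf. (\cite{Jo}, 6.11). The sheaf $\Omega^1_X(2)$ is globally generated, being a quotient of $f^* \Omega^1_{\PP^r}(2)$. We set
$$
\theta(X) = \frac{2g-2}{d} + n-1 = \frac{K_X \cdot H^{n-1}}{d} + 2(n-1).
$$

\begin{prop}\label{vanish} Let $N$ be an ample line bundle on $X$. If $p=0$, or if $p \, (N \cdot H^{n-1}) > \theta(X) \, d$, then $H^1(X,N^{-1}) = 0$.
\end{prop}

For $p=0$ this is Kodaira's theorem. For $p>0$ we use a classical argument, which goes back to Mumford \cite{Mu67} and Tango \cite{Ta}. Assume that $H^1(X,N^{-1})$ is nonzero. By Serre duality and Serre vanishing, there is a largest $e \geq 0$ such that $L = N^{p^e}$ satisfies $H^1(X,L^{-1}) \neq 0$. If $F$ is the absolute Frobenius of $X$, we have an exact sequence
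$$
H^0(X, (F_* \Ow_X/\Ow_X) \otimes L^{-1}) \rightarrow H^1(X,L^{-1}) \rightarrow H^1(X,L^{-p}) = 0.
$$
The differential embeds $F_* \Ow_X/\Ow_X$ into $F_* \Omega^1_X$, hence there is a nonzero homomorphism $L^p(2) \rightarrow \Omega^1_X(2)$. Its restriction to a general curve section is injective, and has a globally generated cokernel, whose degree is thus nonnegative. This gives
$$
p \, (L \cdot H^{n-1}) + 2d \leq K_X \cdot H^{n-1} + 2nd,
$$
and therefore $p \, (N \cdot H^{n-1}) \leq \theta(X) \, d$.

\begin{cor}\label{restr} Let $j \geq 1$ be an integer such that $p=0$ or $pj > \theta(X)$, and let $D$ be any divisor in $|\Ow_X(j)|$. Then the restriction homomorphism $\bPic^{\tau}_X \rightarrow \bPic_D$ is a closed immersion.
\end{cor}

Indeed, $H^1(X,M(-D))$ vanishes for any numerically trivial $M$ by \ref{vanish}. If $M_{|D}$ is trivial, then a generator of $M_{|D}$ lifts to a nonzero section of $M$, so that $M$ is trivial. Taking $M = \Ow_X$, we also see that the tangent map $H^1(X,\Ow_X) \rightarrow H^1(D,\Ow_D)$ is injective. The kernel is therefore the trivial group scheme, hence the result.

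\begin{prop}\label{generic} Assume that $f$ is a closed immersion. For a general hyperplane section $D$ of $X$, the homomorphism $\bPic^{\tau}_X(k) \rightarrow \Pic(D)$ is injective.
\end{prop}

By \ref{restr} we can assume that $p>0$. Let $q$ be a power of $p$ with $pq > \theta(X)$. Let $D$ be a smooth hyperplane section and let $M$ be a numerically trivial line bundle which is trivial on $D$. The $q$-th power Frobenius endomorphism of the scheme $qD$ factors through $D$. Thus $M^q$ is trivial on $qD$, hence on $X$ by \ref{restr}. Since $\bPic^{\tau}_X(k)$ has only finitely many elements killed by $q$, it is enough to show that a given nontrivial $M$ remains nontrivial on a general $D$.

Among smooth hyperplane sections, the triviality of $M_{|D}$ is equivalent to the closed condition $H^0(D,M_{|D}) \neq 0$. Let us assume that it holds for all of them. Choose a general pencil, let $\widetilde{X}$ be the blow-up of its base locus, and let $\varphi : \widetilde{X} \rightarrow \PP^1$ be the associated fibration, whose fibers are connected. The pullback of $M$ is trivial on the generic fiber of $\varphi$, so it is of the form $\Ow(V)$, where $V$ is a numerically trivial divisor supported on finitely many fibers. By Zariski's lemma (\cite{Ba}, 2.6), applied above a general surface section of $X$, the part of $V$ supported on a given fiber is a rational multiple of that fiber. Any point of the base locus yields a section of $\varphi$, so each fiber has a component of multiplicity one, and these rational numbers are integers. Thus $\Ow(V) \simeq \varphi^* \Ow(b)$ for some $b$. Numerical triviality forces $b=0$, and $M$ is trivial.

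\begin{cor}\label{lefschetz} Assume that $n \geq 3$.
\begin{enumerate}
\item If $f$ is a closed immersion and $D$ is a general hyperplane section, then $\NS(X)_{\tors} \rightarrow \NS(D)_{\tors}$ is injective.
\item If $D$ is as in \ref{restr} and is smooth, then $\bNS^{\tau}_X \rightarrow \bNS^{\tau}_D$ is a closed immersion.
\end{enumerate}
\end{cor}

By the weak Lefschetz theorem, $B_X$ and $B_D$ have the same dimension. The homomorphism $B_X \rightarrow B_D$ is therefore bijective on $k$-points in the first case, by \ref{generic}, and is an isomorphism in the second case, by \ref{restr}. Both assertions follow from \ref{generic} and \ref{restr} by passing to the quotients.

\begin{lem}\label{bezout} The following forms of B\'ezout's inequality hold.
\begin{enumerate}
\item Let $\Bc$ be an ample line bundle on a projective variety of dimension $e$. The common zero set of any family of sections of $\Bc$ has at most $(\Bc^e)$ irreducible components.
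\item Let $Z \subset \mathbb{A}^e$ be a closed subscheme defined by polynomials of degree at most $2$, and let $Z_1,\dots,Z_s$ be distinct irreducible components of $Z$ of the same dimension. The sum of the lengths of $\Ow_Z$ at their generic points is at most $2^e$.
\end{enumerate}
\end{lem}

For (1), we can assume that the family is finite. The sum of the $\Bc$-degrees of the irreducible components of a closed subset does not increase when this subset is intersected with the zero set of a section of $\Bc$. Each of these degrees is at least $1$, hence the result.

For (2), let $c$ be the codimension of the $Z_i$. Then $c$ general linear combinations of the equations form a system of parameters in the local ring of $\mathbb{A}^e$ at the generic point of each $Z_i$. This ring is regular, so the colength of this system is the intersection multiplicity of the $c$ hypersurfaces along $Z_i$, cf. (\cite{Fu}, 7.1). It is at least the length of $\Ow_Z$ at that point. The sum of these multiplicities is at most $2^c$ by the refined B\'ezout theorem (\cite{Fu}, 12.3).

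\section{Line bundles on a thickened curve \label{thick}}

In this section, $X \subset \PP^r$ is a smooth projective surface of degree $d$ and sectional genus $g$. We fix a smooth hyperplane section $C$ satisfying the conclusion of \ref{generic}, and we set
$$
a = 2d, \qquad m = 9d, \qquad Y = mC, \qquad h = \chi(X,\Ow_X(a)).
$$

\subsection{\label{double}} The line bundle $\omega_X^{-1}(d-4)$ is globally generated, by an observation of Mumford, cf. \cite{BM}. Let us recall the reason. This is clear if $r \leq 3$. Otherwise, given a point $x$ of $X$, a general projection to $\PP^3$ maps $X$ finitely onto a surface of degree $d$, and is an isomorphism above a neighbourhood of the image of $x$. By duality, the conductor is a divisor of a section of $\omega_X^{-1}(d-4)$, and it avoids $x$. In particular,
$$
\theta(X) \leq d-2, \qquad g \leq (d-1)(d-2)/2 \leq d^2/2.
$$
If $I \subset \Ow_Y$ is the ideal of $C$, then $I^m = 0$ and $I^i/I^{i+1} \simeq \Ow_C(-i)$ for $0 \leq i < m$. Thus $H^0(Y,I) = 0$, and for any $j \geq 0$ we have
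\begin{equation}\label{h0Y}
h^0(Y,\Ow_Y(j)) \leq m(jd+1).
\end{equation}

\begin{lem}\label{reg} Let $M$ be a numerically trivial line bundle on $X$.
\begin{enumerate}
\item We have $H^0(X,M(-j)) = H^1(X,M(-j)) = 0$ for any $j \geq d$.
\item The line bundle $M(a)_{|Y}$ is globally generated, and $h^0(Y,M(a)_{|Y}) = h$.
\end{enumerate}
\end{lem}

Part (1) follows from \ref{vanish}, since $\theta(X) \leq d-2$. By \ref{double}, the line bundle $N = M(a-1) \otimes \omega_X^{-1}$ is the tensor product of $M(d+3)$ with a nef line bundle. It is ample with $N \cdot H \geq (d+3)d$, so that $H^1(X,M(a-1))$ vanishes by \ref{vanish} and Serre duality. The group $H^2(X,M(a-2))$ vanishes as well, since $K_X \cdot H < (a-2)d$. By Castelnuovo--Mumford regularity (\cite{Mu66}, Lecture 14), $M(a)$ is globally generated and has no higher cohomology. By Riemann--Roch we get $h^0(X,M(a)) = h$. Finally $m-a \geq d$, so restriction to $Y$ is bijective on the sections of $M(a)$ by (1).

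\subsection{} The next statement is an effective version of the algebraization step in Grothendieck's Lefschetz theory \cite{SGA2}. It rests on the fact that a matrix of rank one determines a line bundle, while the entries of the matrix can be sections of a fixed line bundle.

\begin{prop}\label{extend} Let $L$ be a line bundle on $Y$ such that $L(a)$ and $L^{-1}(a)$ are globally generated. Then $L$ is the restriction of a line bundle on $X$.
\end{prop}

Since $Y$ has dimension one and $k$ is infinite, we can find two sections $s_0,s_1$ generating $L(a)$ and two sections $s'_0,s'_1$ generating $L^{-1}(a)$. As $m-2a \geq d$, Lemma \ref{reg} (1) shows that each product $s_i s'_j$ lifts to a section $c_{ij}$ of $\Ow_X(2a)$. The determinant $c_{00}c_{11} - c_{01}c_{10}$ is a section of $\Ow_X(4a)$ vanishing on $Y$. It is zero, because $m > 4a$.

Let $X^{\circ}$ be the open subset on which the $c_{ij}$ do not all vanish; it contains $Y$. On $X^{\circ}$, the image of the homomorphism $(c_{ij}) : \Ow^{\oplus 2} \rightarrow \Ow(2a)^{\oplus 2}$ is locally a direct summand of rank one, so its formation commutes with restriction to $Y$. On $Y$, this homomorphism is the surjection onto $L(a)$ given by the $s_i$, followed by the locally split injection given by the $s'_j$. Hence $L(a)$ extends to $X^{\circ}$, and then to the smooth surface $X$.

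\begin{defi}\label{family} A \emph{test family} is a triple $(G,\Lc,T)$ consisting of a smooth connected commutative algebraic group $G$, a line bundle $\Lc$ on $Y \times G$, and a reduced closed subgroup $T$ of $G$, such that:
\begin{enumerate}
\item the morphism $G \rightarrow \bPic_Y$ given by $z \mapsto \Lc_z$ is a homomorphism with finite kernel;
\item the group $T$ has dimension $\dim B_X$, and it has $|\NS(X)_{\tors}|$ connected components;
\item for any $z$ in $T(k)$, the line bundle $\Lc_z$ is the restriction of a numerically trivial line bundle on $X$.
\end{enumerate}
\end{defi}

\begin{prop}\label{component} Let $(G,\Lc,T)$ be a test family, and let $Z$ be the closed subset of $G$ defined by the conditions
$$
h^0(Y,\Lc_z(a)) \geq h, \qquad h^0(Y,\Lc_z^{-1}(a)) \geq h.
$$
Then each connected component of $T$ is an irreducible component of $Z$.
\end{prop}

By \ref{reg} (2), at any point of $T(k)$ both inequalities are equalities and both line bundles are globally generated. Let $T'$ be a component of $T$, and let $Z'$ be an irreducible component of $Z$ containing $T'$, with its reduced structure. The locus where both equalities hold is open in $Z'$. Over this locus, the direct images of $\Lc^{\pm 1}(a)$ are locally free and commute with base change, by Grauert's theorem. Thus $\Lc_z(a)$ and $\Lc_z^{-1}(a)$ are globally generated for $z$ in an open subset $Z''$ of $Z'$ containing $T'$.

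By \ref{extend}, the image of $Z''(k)$ in $\bPic_Y(k)$ lies in the image of $\Pic(X)$, which is a countable union of cosets of the image of $B_X$. By \ref{family} (1), the set $Z''(k)$ is then covered by countably many closed subsets of $G$ of dimension at most $\dim B_X$. Since $k$ is uncountable, we get $\dim Z' \leq \dim B_X = \dim T'$, hence $Z' = T'$.

\begin{prop}\label{count} Let $(G,\Lc,T)$ be a test family and let $e = \dim G$. Suppose given a projective variety $\overline{G}$ containing $G$ as an open subset, an ample line bundle $\Bc$ on $\overline{G}$, a line bundle $\Nc$ on $G$ with $\Bc_{|G} = \Nc^{2}$, an integer $b \geq 0$, and finite dimensional subspaces
$$
V_{\pm} \subset H^0(Y \times G, \Lc^{\pm 1} \otimes (\Ow_Y(b) \boxtimes \Nc)).
$$
Assume that $V_+$ and $V_-$ generate these line bundles, and that
$$
V_+ \cdot V_- \subset H^0(Y,\Ow_Y(2b)) \otimes H^0(\overline{G},\Bc).
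$$
Then we have
$$
|\NS(X)_{\tors}| \leq w^e \, (\Bc^e), \qquad \text{where } w = 2 h^0(Y,\Ow_Y(a+b)).
$$
\end{prop}

Let us choose one closed point in each component of $T$. We can find $\sigma_0,\sigma_1$ in $V_+$ and $\sigma'_0,\sigma'_1$ in $V_-$ such that neither pair has a common zero on $Y \times \{ z \}$, for each of the finitely many chosen points $z$. Since $Y$ is proper, the set $G^{\circ}$ of all points $z$ with this property is open in $G$. The products $c_{ij} = \sigma_i \sigma'_j$ define a homomorphism of vector bundles on $\overline{G}$,
\begin{align*}
\Phi : H^0(Y,\Ow_Y(a+b))^{\oplus 2} \otimes \Ow_{\overline{G}} &\longrightarrow H^0(Y,\Ow_Y(a+3b))^{\oplus 2} \otimes \Bc, \\
(f_0,f_1) &\longmapsto (f_0 c_{i1} - f_1 c_{i0})_{i=0,1}.
\end{align*}
Let $z$ be in $G^{\circ}(k)$. As $\sigma_0$ and $\sigma_1$ have no common zero on $Y \times \{z\}$, the kernel of $\Phi_z$ consists of the pairs such that $f_0 \sigma'_1 = f_1 \sigma'_0$. As $\sigma'_0$ and $\sigma'_1$ have no common zero either, these are exactly the pairs $(s \sigma'_0, s \sigma'_1)$, for a unique section $s$ of $\Lc_z(a)$. Hence
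$$
\ker \Phi_z \simeq H^0(Y,\Lc_z(a)).
$$
The transposed matrix $(c_{ji})$ similarly yields a homomorphism $\Phi'$ with $\ker \Phi'_z \simeq H^0(Y,\Lc_z^{-1}(a))$. Taking for $z$ one of the chosen points, we see that $1 \leq h \leq w$.

The minors of size $w-h+1$ of $\Phi$ and $\Phi'$ are sections of $\Bc^{w-h+1}$. Their common zero set $\overline{Z} \subset \overline{G}$ has at most $w^e (\Bc^e)$ irreducible components by \ref{bezout} (1). Moreover $\overline{Z} \cap G^{\circ} = Z \cap G^{\circ}$, with $Z$ as in \ref{component}. Each component of $T$ meets $G^{\circ}$, so its closure is an irreducible component of $\overline{Z}$ by \ref{component}. The conclusion follows from \ref{family} (2).

\section{Proof of Theorem \ref{teoA} \label{prfA}}

A general hyperplane section has the same degree and sectional genus as $X$. By \ref{lefschetz} (1), it is therefore enough to prove Theorem \ref{teoA} for a surface, and we keep the notation of Section \ref{thick}. If $g=0$, then $\NS(X)_{\tors}$ is trivial by \ref{generic}. We now assume that $g \geq 1$, and we construct the data required in \ref{count}.

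\subsection{} Let $J$ be the Jacobian of $C$, with theta divisor $\Theta$, so that $(\Theta^g) = g! \leq (d^2/2)^g$. Let $\Pc$ be the Poincar\'e bundle on $C \times J$, normalized along $\{ x_0 \} \times J$ for some point $x_0$ of $C$. The proof of the following lemma uses a vector bundle of the kind introduced by Raynaud in \cite{Ra}.

\begin{lem}\label{poincare} Let $N$ be a line bundle of degree at least $3g$ on $C$. Then the line bundles $\Pc^{\pm 1} \otimes (N \boxtimes \Ow_J(2\Theta))$ on $C \times J$ are globally generated and have vanishing $H^1$.
\end{lem}

Let us write $E = \Ow_J(2 \Theta)$ and $\Qc = \Pc^{\pm 1} \otimes \mathrm{pr}_2^* E$. The restriction of $\Qc$ to any $\{ x \} \times J$ is a translate of $E$, so it is globally generated and has no higher cohomology. Thus $\Rc = \mathrm{pr}_{1*} \Qc$ is a vector bundle whose formation commutes with base change. It is enough to prove that $H^1(C,\Rc \otimes N(-x)) = 0$ for any point $x$, since $\Rc \otimes N$ is then globally generated with vanishing $H^1$.

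Let us identify $J$ with its dual through $\Theta$. The morphism $j : C \rightarrow J$ classifying $\Pc^{\pm 1}$ is then the Abel--Jacobi morphism up to sign, so $\deg j^* \Theta = g$. Choose a finite morphism $\nu : \widetilde{C} \rightarrow C$ from a smooth connected curve and a morphism $\iota : \widetilde{C} \rightarrow J$ such that $2 \iota = j \circ \nu$. We have $\deg \iota^* E = (g/2) \deg \nu$. The theorem of the square and the seesaw principle give
$$
(\nu \times \mathrm{id})^* \Qc \simeq (\iota \circ \mathrm{pr}_1 + \mathrm{pr}_2)^* E \otimes \mathrm{pr}_1^* \iota^* E^{-1},
$$
hence $\nu^* \Rc \simeq H^0(J,E) \otimes \iota^* E^{-1}$. Consequently, $\Rc$ has no nonzero homomorphism to a line bundle of degree less than $-g/2$. Since $\omega_C \otimes N^{-1}(x)$ has degree at most $-g-1$, we conclude by Serre duality.

\subsection{\label{small}} Let us first assume that $0 < p < m$. Let $q$ be the smallest power of $p$ such that $q \geq m$; we have $q < m^2$. Let $X' \subset \PP^r$ and $C' \subset X'$ be the base changes of $X$ and $C$ by the $q$-th power automorphism of $k$, and let $J',\Theta',\Pc'$ be the corresponding objects for $C'$. The relative Frobenius $F : X \rightarrow X'$ satisfies $F^* \Ow(1) = \Ow(q)$ and $F^{-1}(C') = qC \supset Y$. It therefore induces a $k$-morphism $\varphi : Y \rightarrow C'$. We set
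$$
G = \overline{G} = J', \qquad \Lc = (\varphi \times \mathrm{id})^* \Pc',
$$
and we let $T$ be the reduced image of $\bPic^{\tau}_{X'}$ in $J'$.

This is a test family. Indeed, \ref{family} (1) holds because $C \rightarrow C'$ is finite and surjective. Condition (2) holds because $\bPic^{\tau}_{X'}(k) \rightarrow J'(k)$ is injective, by the choice of $C$. Finally, if $z$ is the restriction of a numerically trivial line bundle $M'$ on $X'$, then $\Lc_z$ is the restriction of $F^* M'$.

Let us apply \ref{poincare} on $C'$ to $N = \Ow_{C'}(2d)$, whose degree is $2d^2 \geq 3g$, and let $V_{\pm}$ be the pullbacks by $\varphi \times \mathrm{id}$ of the resulting spaces of global sections. The hypotheses of \ref{count} are satisfied with
$$
b = 2dq \leq 162 d^3, \qquad \Nc = \Ow(2 \Theta'), \qquad \Bc = \Ow(4 \Theta').
$$
By \eqref{h0Y} we have $w \leq 18 d \cdot 165 d^4 = 2970 d^5$. Hence
$$
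|\NS(X)_{\tors}| \leq w^g \, 4^g \, g! \leq (5940 \, d^7)^g \leq (6d)^{9g}.
$$

\subsection{\label{large}} We assume from now on that $p=0$ or $p \geq m$. Since $I^m = 0$ and $(m-1)!$ is invertible in $k$, the truncated exponential is an isomorphism of sheaves of groups from $I$ to $1+I$. The inverse image $P$ of $J$ in $\bPic_Y$ is thus an extension
$$
0 \rightarrow U \rightarrow P \rightarrow J \rightarrow 0,
$$
where $U$ is the vector group attached to $H^1(Y,I)$.

For a $J$-scheme $S$, let us call \emph{lifting} a line bundle on $Y \times S$ together with an isomorphism of its restriction to $C \times S$ with the pullback of $\Pc$. Liftings exist when $S$ is affine, since $Y$ has dimension one. They have no nontrivial automorphism, since $H^0(Y,I) = 0$. As every unit on $C \times S$ comes from $S$, the $J$-scheme $P$ represents the functor of isomorphism classes of liftings, and it carries a universal lifting.

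We have $p=0$ or $p > \theta(X)$, so that $\bPic^{\tau}_X \rightarrow J$ is a closed immersion by \ref{restr}. We can therefore consider $T = (\bPic^{\tau}_X)_{\mathrm{red}}$ as a closed subgroup of both $P$ and $J$, and $P/T$ is an extension of the abelian variety $J/T$ by $U$. By the theorem of Rosenlicht and Serre (\cite{Se}, VII, Th. 7 and 10), such extensions are classified by
$$
H^1(J/T,\Ow) \otimes_k U,
$$
and the dimension of $H^1(J/T,\Ow)$ is $\dim J/T \leq g$. The class of $P/T$ thus belongs to $H^1(J/T,\Ow) \otimes_k U_0$ for some linear subspace $U_0 \subset U$ of dimension $u \leq g$. Hence $P/T$ has a closed subgroup which is an extension of $J/T$ by $U_0$. Its inverse image $G$ in $P$ contains $T$, and is an extension
$$
0 \rightarrow U_0 \rightarrow G \xrightarrow{\ \pi \ } J \rightarrow 0.
$$
If $\Lc$ is the restriction of the universal lifting to $Y \times G$, then $(G,\Lc,T)$ is a test family, and $\dim G = g+u \leq 2g$.

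\subsection{\label{compact}} Let $\Ac_j \subset \pi_* \Ow_G$ be the subsheaf of functions which are polynomial of degree at most $j$ on the fibers of the $U_0$-torsor $\pi$. We have $\Ac_j \simeq \mathrm{Sym}^j \Ac_1$, and $\Ac_j$ is an iterated extension of copies of $\Ow_J$. The projective bundle
$$
\overline{\pi} : \overline{G} = \mathrm{Proj}_J (\mathrm{Sym} \, \Ac_1) \rightarrow J
$$
contains $G$ as the nonvanishing locus of the section $1$ of $\Ow_{\overline{G}}(1)$. We set
$$
\Nc = \pi^* \Ow_J(2 \Theta), \qquad \Bc = \Ow_{\overline{G}}(m-1) \otimes \overline{\pi}^* \Ow_J(4 \Theta).
$$
Then $\Bc_{|G} = \Nc^2$ and $H^0(\overline{G},\Bc) = H^0(J,\Ac_{m-1}(4 \Theta))$. The line bundle $\Ow_{\overline{G}}(1)$ is nef and relatively ample, so that $\Bc$ is ample. Since the Chern classes of $\Ac_1$ vanish, we have
\begin{equation}\label{degB}
(\Bc^{g+u}) = \binom{g+u}{u} (m-1)^u \, 4^g \, g! \leq (16 m)^g \, g! \leq (72 \, d^3)^g.
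\end{equation}

We still have to produce sections of $\Lc^{\pm 1}$ whose products have degree less than $m$ on the fibers of $\pi$. For this purpose we consider the sheaves of rings
$$
\Sc = \sum_{j=0}^{m-1} I^j \boxtimes \Ac_j \ \subset \ \Sc' = \Ow_Y \boxtimes \pi_* \Ow_G
$$
on $Y \times J$. As $\pi$ is affine, we can regard $\Lc$ as an $\Sc'$-module. The ideals $\Sc_j = \sum_{i \geq j} I^i \boxtimes \Ac_i$ of $\Sc$ satisfy $\Sc_1 \Sc_j \subset \Sc_{j+1}$, $\Sc_m = 0$, and
\begin{equation}\label{graded}
\Sc_j / \Sc_{j+1} \simeq \Ow_C(-j) \boxtimes \Ac_j \qquad (0 \leq j < m).
\end{equation}
In particular $\Sc/\Sc_1 = \Ow_{C \times J}$.

\begin{lem}\label{descent} There exists an invertible $\Sc$-module $\widetilde{\Lc}$ with compatible isomorphisms $\widetilde{\Lc} \otimes_{\Sc} \Sc' \simeq \Lc$ and $\widetilde{\Lc}/\Sc_1 \widetilde{\Lc} \simeq \Pc$.
\end{lem}

It is enough to find local bases of the $\Sc'$-module $\Lc$, lifting local bases of $\Pc$, whose transition functions belong to $\Sc^{\times}$. Let us cover $Y$ by two affine open subsets $Y_0$ and $Y_1$, and let us choose a linear map $\tau : U_0 \rightarrow \Gamma(Y_0 \cap Y_1,I)$ lifting the inclusion of $U_0$ in $H^1(Y,I)$. For any $S$-valued point $v$ of $U_0$, let $\Uc_v$ be the line bundle on $Y \times S$ with bases $\epsilon_i$ on $Y_i \times S$ and with transition function $\exp \tau(v)$. We have an isomorphism $\Uc_v \otimes \Uc_{v'} \simeq \Uc_{v+v'}$ sending $\epsilon_i \otimes \epsilon_i$ to $\epsilon_i$.

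Let $(J_{\alpha})$ be an open cover of $J$, with sections $s_{\alpha} : J_{\alpha} \rightarrow G$ of $\pi$. Let $\Lc_{\alpha}$ be the pullback of $\Lc$ by $s_{\alpha}$, and let $v_{\alpha} : \pi^{-1}(J_{\alpha}) \rightarrow U_0$ be the morphism $z \mapsto z - s_{\alpha}(\pi(z))$. There are unique isomorphisms of liftings
$$
\Lc \simeq \pi^* \Lc_{\alpha} \otimes \Uc_{v_{\alpha}}, \qquad \Lc_{\beta} \simeq \Lc_{\alpha} \otimes \Uc_{s_{\beta} - s_{\alpha}},
$$
over $\pi^{-1}(J_{\alpha})$ and over $J_{\alpha} \cap J_{\beta}$ respectively. By uniqueness, they are compatible with the identity $v_{\alpha} = v_{\beta} + (s_{\beta} - s_{\alpha}) \circ \pi$.

We take the local bases $\lambda \otimes \epsilon_i$, where $\lambda$ is a local basis of some $\Lc_{\alpha}$. By the above compatibility, changing $\lambda$ or $\alpha$ multiplies such a basis by a unit of $\Ow_{Y \times J}$. Changing $i$ multiplies it by $\exp(\pm \tau(v_{\alpha}))$. Since $\tau(v_{\alpha})$ is a section of $I \boxtimes \Ac_1$, this is a unit of $\Sc$.

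\subsection{} Let $b = 11d$, and let us set
$$
V_{\pm} = H^0 \big( Y \times J, \widetilde{\Lc}^{\pm 1} \otimes (\Ow_Y(b) \boxtimes \Ow_J(2 \Theta)) \big).
$$
These are finite dimensional spaces of sections of $\Lc^{\pm 1} \otimes (\Ow_Y(b) \boxtimes \Nc)$. By \eqref{graded}, the sheaf defining $V_{\pm}$ has a filtration with successive quotients
$$
\Pc^{\pm 1} \otimes (\Ow_C(b-j) \boxtimes \Ac_j(2 \Theta)) \qquad (0 \leq j < m).
$$
We have $(b-j)d \geq 2d^2 \geq 3g$, and $\Ac_j$ is an iterated extension of trivial line bundles. By \ref{poincare}, all these quotients have vanishing $H^1$, and the one of index $j=0$ is globally generated. Thus $V_{\pm}$ surjects onto the global sections of the latter. It follows that $V_{\pm}$ generates $\Lc^{\pm 1} \otimes (\Ow_Y(b) \boxtimes \Nc)$ on $C \times G$, hence on $Y \times G$ by Nakayama's lemma. Moreover, the inclusion $\Sc \subset \Ow_Y \boxtimes \Ac_{m-1}$ yields
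$$
V_+ \cdot V_- \subset H^0(Y,\Ow_Y(2b)) \otimes H^0(J,\Ac_{m-1}(4 \Theta)) = H^0(Y,\Ow_Y(2b)) \otimes H^0(\overline{G},\Bc).
$$
Proposition \ref{count} therefore applies. By \eqref{h0Y} we have $w \leq 18d(13d^2+1) \leq 252 d^3$, and \eqref{degB} gives
$$
|\NS(X)_{\tors}| \leq (252 \, d^3)^{2g} (72 \, d^3)^g \leq (6d)^{9g}.
$$

\subsection{} Together with \ref{small}, this proves the main inequality of Theorem \ref{teoA} in all characteristics. The bound in terms of $d$ alone follows from $g \leq d^2/2$. If $d \leq 2g-2$, then $(6d)^{9g} \leq (12g)^{9g}$. Otherwise $K_X \cdot H < 0$, so that all plurigenera of the surface $X$ vanish and $X$ is birationally ruled, cf. (\cite{Ba}, 13.2). Its N\'eron--Severi group is then torsion free. This completes the proof of Theorem \ref{teoA}.

\section{Proof of Theorem \ref{teoB} \label{prfB}}

We again encode line bundles by matrices of rank one. We now work on the surface itself. This requires more variables, but it retains the scheme structure of $\bPic^{\tau}_X$ and only involves quadratic equations.

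\begin{prop}\label{quadrics} Let $X$ be a smooth projective surface. Let $A$ be a line bundle such that, for any numerically trivial $M$, the line bundle $A \otimes M$ is globally generated and has no higher cohomology. Then
$$
\log_2 |\bNS^{\tau}_X| \leq 9 \, h^0(X,A^2).
$$
\end{prop}

Let $Z$ be the scheme of $3 \times 3$ matrices with entries in $H^0(X,A^2)$ whose minors of size $2$ vanish in $H^0(X,A^4)$. It is defined by quadratic equations in an affine space of dimension $9 h^0(X,A^2)$. Let $Z^{\circ}$ be the open subscheme on which the entries have no common zero in $X$. For any $k$-scheme $S$, an $S$-point of $Z^{\circ}$ is a homomorphism $\Ow^{\oplus 3} \rightarrow (A^2)^{\oplus 3}$ on $X \times S$ whose image $\Qc$ is locally a direct summand of rank one. The class of $\Qc \otimes A^{-1}$ defines a morphism $Z^{\circ} \rightarrow \bPic_X$. We denote by $Z^{\tau}$ the inverse image of $\bPic^{\tau}_X$, which is an open subscheme of $Z$.

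Let $\Mc$ be a Poincar\'e bundle on $X \times \bPic^{\tau}_X$. By assumption, the direct images $\Ec_{\pm}$ of $A \otimes \Mc^{\pm 1}$ on $\bPic^{\tau}_X$ are vector bundles of rank $\chi(X,A)$, and their formation commutes with base change. In the total space of $\Ec_+^{\oplus 3} \oplus \Ec_-^{\oplus 3}$, let $W$ be the open subscheme of pairs of triples $(s_i)$, $(s'_j)$ such that neither triple has a common zero in $X$. Three general sections of a globally generated line bundle on a surface have no common zero, so $W \rightarrow \bPic^{\tau}_X$ is surjective. The matrix $(s_i s'_j)$ defines a morphism $W \rightarrow Z^{\tau}$. Lifting an $S$-point of $Z^{\tau}$ to $W$ amounts to choosing an isomorphism between $\Qc$ and the pullback of $A \otimes \Mc$, so this morphism is a $\mathbb{G}_m$-torsor.

All the morphisms in the diagram
$$
Z^{\tau} \longleftarrow W \longrightarrow \bPic^{\tau}_X \longrightarrow \bNS^{\tau}_X
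$$
are thus smooth and surjective, of constant relative dimension, with geometrically irreducible fibers. Such a morphism induces a bijection between irreducible components, and preserves the lengths of the local rings at their generic points. Hence $Z^{\tau}$ is equidimensional, and the sum of its generic lengths is $|\bNS^{\tau}_X|$. We conclude by \ref{bezout} (2).

\subsection{\label{surfaceB}} Let $X$ and $t$ be as in Theorem \ref{teoB}. We have $t \geq \max(1,\theta(X))$, so that $p=0$ or $pt > \theta(X)$. Let us first assume that $n=2$, and let $A = \omega_X(t+2)$. For any numerically trivial $M$, Serre duality and \ref{vanish} give
$$
H^1(X,A \otimes M(-1)) = 0, \qquad H^2(X,A \otimes M(-2)) = 0.
$$
By Castelnuovo--Mumford regularity, applied to the direct image of $A \otimes M$ under the finite morphism $X \rightarrow \PP^r$, the hypothesis of \ref{quadrics} is satisfied. Moreover $A \cdot H = (\theta(X)+t)d \leq 2td$. If $C$ is the inverse image of a general hyperplane, we obtain
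$$
h^0(X,A^2) \leq \sum_{i \geq 0} h^0(C,A^2(-i)_{|C}) \leq \sum_{j=0}^{4t} (jd+1) = (4t+1)(2td+1) \leq 15 \, d \, t^2.
$$
Thus $\log_2 |\bNS^{\tau}_X| \leq 135 \, d \, t^2$, which is Theorem \ref{teoB} for surfaces.

\subsection{} For $n \geq 3$ we proceed by induction. Let $D$ be the inverse image of a general hypersurface of degree $t$. It is a smooth variety, finite and unramified over $\PP^r$, of degree $td$, and the adjunction formula gives
$$
\theta(D) = \theta(X) + t - 2 \leq 2t.
$$
By \ref{lefschetz} (2) and the induction hypothesis, we have
$$
\log_2 |\bNS^{\tau}_X| \leq \log_2 |\bNS^{\tau}_D| \leq c_{n-1} \, (td) \, (2t)^{n-1} = c_n \, d \, t^n.
$$
Finally, for a closed immersion, \ref{double} applied to a surface section gives $2g-2 \leq d(d-3)$, hence $\theta(X) \leq d+n$. This proves Theorem \ref{teoB}. Theorem \ref{teoC} follows with $\log_2 c = c_n d t^n$, the group scheme $\bNS^{\tau}$ being trivial in dimension at most one.

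\section{Examples \label{examples}}

In this section, we assume that $p \neq 2$, and we compare our bounds with the classical example of elliptic surfaces with double fibers.

\subsection{\label{elliptic}} Let $\Gamma$ be a smooth projective curve of genus $\gamma$, and let $\widetilde{\Gamma} \rightarrow \Gamma$ be a double cover branched along a set $\Sigma$ of $2s$ points, with $s \geq 1$. Let $E$ be an elliptic curve with a point $\eta$ of order $2$. We consider the quotient $X$ of $\widetilde{\Gamma} \times E$ by the free involution which acts by the deck transformation on $\widetilde{\Gamma}$ and by translation by $\eta$ on $E$.

The morphism $X \rightarrow \Gamma$ has connected fibers, and its fibers above $\Sigma$ are double. Each \'etale double cover of $\Gamma \setminus \Sigma$ therefore pulls back to a cover which extends to an \'etale double cover of $X$. We obtain an injection
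$$
H^1(\Gamma \setminus \Sigma, \mathbb{Z}/2) \hookrightarrow H^1(X,\mathbb{Z}/2) \simeq \Pic(X)[2],
$$
whose source has order $2^{2 \gamma + 2s-1}$. The first Betti number of $X$ is $2 \gamma + 2$, so that $B_X[2]$ has order $2^{2 \gamma+2}$. Hence
$$
|\NS(X)_{\tors}| \geq 2^{2s-3}.
$$

\begin{exemple}\label{ex1} Let us take $\gamma = s = 1$. For a connected \'etale cover $\Gamma' \rightarrow \Gamma$ of degree $\nu$, the surface $X' = X \times_{\Gamma} \Gamma'$ is again as in \ref{elliptic}, with $s = \nu$. Thus $X' \rightarrow X$ is \'etale of degree $\nu$, and $\NS(X')$ has a $2$-torsion subgroup of order at least $2^{2 \nu - 3}$. The same then holds for $\pi_1(X')^{\mathrm{ab}}$, so the exponential rate in Theorem \ref{teoC} cannot be improved.
\end{exemple}

\begin{exemple}\label{ex2} Let us take $\Gamma = \PP^1$, so that $\widetilde{\Gamma}$ has genus $s-1$. Let $H$ be the tensor product of the pullbacks to $X$ of $\Ow_{\PP^1}(s+1)$ and of a line bundle of degree $3$ on $E/\langle \eta \rangle$. Its pullback to $\widetilde{\Gamma} \times E$ is the external product of line bundles of degrees $2s+2$ and $6$. The sections of each factor surject onto any subscheme of length at most $4$. The same holds for the product, since such a subscheme is contained in the product of its two projections. Taking invariants, we see that the sections of $H$ surject onto any subscheme of length $2$ of $X$, so that $H$ is very ample. We have $H^2 = 12(s+1)$ and $K_X \cdot H = 6(s-2)$, hence
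$$
d = 12(s+1), \qquad g = 9s+1, \qquad |\NS(X)_{\tors}| \geq 2^{(2g-29)/9}.
$$
\end{exemple}

\begin{rema} We do not know whether the logarithm can be removed from the estimate $\log |\NS(X)_{\tors}| = O(g \log g)$. By \ref{lefschetz} (1) and \ref{surfaceB}, it can be removed for embedded varieties with $g/d$ bounded. In terms of the degree alone, a gap remains between the upper bound $O(d^2 \log d)$ and the linear lower bound of \ref{ex2}.
\end{rema}

\end{document}
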